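# Periods of Rational Recurrences of Order Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every field $k$ of characteristic zero, we determine the integers $p$ for which some recurrence $x_{n+2}=R(x_n,x_{n+1})$ with $R\in k(x,y)$ has general solution of period $p$. The degree of $R$ is not restricted. Over $\mathbb Q$ the periods are 2, 3, 4, 5, 6, 8, 10 and 12. In particular, period 7 is impossible, which answers a challenge posed by Lyness in 1942. We also show that $R$ has degree at most three in $y$. Over an algebraically closed field, we classify the recurrences of every odd period other than 3, 5, 9 and 15.

## 1 Introduction

Let $k$ be a field of characteristic zero and let $R\in k(x,y)$. Starting from two indeterminates $x_0,x_1$, the recurrence
$$x_{n+2}=R(x_n,x_{n+1})\tag{1}$$
produces a sequence of rational functions. We call (1) a *$p$-cycle over $k$* if all terms are defined and the sequence has least period $p$. For example, $R=(1+y)/x$ gives the 5-cycle
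$$x_0,\quad x_1,\quad \frac{1+x_1}{x_0},\quad \frac{1+x_0+x_1}{x_0x_1},\quad \frac{1+x_0}{x_1},\quad x_0,\quad x_1,\ \dots,$$
and $R=y/x$ gives a 6-cycle. We want to know which periods occur over a given field.

Lyness (1942) exhibited several cycles and challenged his readers to find one of period 7 or to prove that none exists. Since $x_{n+2}=2\cos(2\pi/7)x_{n+1}-x_n$ is a 7-cycle over $\mathbb R$, we read this as a question about rational coefficients. Further examples were collected by Hirota and Yahagi (2002) and by Griffiths (2012). The challenge was taken up again by Dolan (2017, 2020), of whose articles we have seen only the published extracts. We know of no earlier treatment of rational functions of unrestricted degree.

The classifications known to us fix the shape of the recurrence. Mestel (2003) treated $x_{n+2}=f(x_{n+1})/x_n$ for $p\le5$. Csörnyei and Laczkovich (2001) and Cima, Gasull and Mañosas (2004) studied classes of linear fractional recurrences. Bedford and Kim (2006) settled the linear fractional case of order two over $\mathbb C$, where the nontrivial periods are 5, 6, 8, 12, 18 and 30. McMullen (2007) explained these numbers as orders of Coxeter elements.

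A $p$-cycle defines a birational map $(x,y)\mapsto(y,R(x,y))$ of order $p$. Birational maps of finite order are classified up to conjugacy over $\mathbb C$ (Blanc, 2011), and their possible prime orders are known over every perfect field (Dolgachev and Iskovskikh, 2009). This does not decide the challenge, because Serre has constructed a birational map of order 7 over $\mathbb Q$ (see the latter paper).

We use equivariant minimal models, as Dolgachev and Iskovskikh do, together with a constraint that is special to recurrences: the level curves of $x_0$ and of $x_1$ differ by a divisor class of square $-2$. This class can lie in only two positions relative to a minimal model. The outcome is a list of five families which accounts for all periods over all fields (Theorem 4). Over $\mathbb Q$ only the first family is needed. The others provide, for instance, periods 7 and 14 over $\mathbb Q(\sqrt{-7})$, period 9 over $\mathbb Q(\sqrt{-3})$ and period 24 over $\mathbb Q(\sqrt{-6})$. The same constraint bounds the degree of $R$ (Theorem 1) and describes the cycles of odd or large period (Theorems 5 and 6).

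## 2 The Surface of a Cycle

Let (1) be a $p$-cycle. The fields $k(x_n,x_{n+1})$ form a periodic descending chain, so they all coincide. Hence $R$ has degree one in $x$, and the shift $x_n\mapsto x_{n+1}$ is an automorphism of order $p$ of $k(x_0,x_1)$.

Let $X$ be the minimal resolution of the normalized closure of the image of $(x_0,\dots,x_{p-1})$ in $(\mathbb P^1)^p$. This is a smooth projective surface, rational over $k$, on which every $x_n$ is a morphism. The cyclic permutation of the factors induces an automorphism $T$ of order $p$ with $x_n=x_0\circ T^n$.

Conversely, suppose that $T$ is an automorphism of order $p$ of a surface over $k$, and that $x$ is a rational function for which $(x,x\circ T)$ is birational. Then $x_n=x\circ T^n$ is a $p$-cycle over $k$. Two cycles are *equivalent* if they differ by a Möbius transformation applied to all terms.

Divisor classes are taken over the algebraic closure $\bar k$, and *invariant* means fixed by $T$ and by the Galois group of $\bar k/k$. Besides the Hodge index theorem, we use the following standard facts.

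**(a)** An automorphism of finite order of a smooth surface has a smooth fixed locus. It acts with the same order on the tangent plane at a fixed point.

**(b)** (Dolgachev and Iskovskikh, 2009, Section 2.) On a rational surface with an action of $T$, the invariant cone of curves is generated by its part with $K\ge0$ and by extremal rays. Each such ray is spanned by the orbit sum of a curve $E$ with $-3\le K\cdot E<0$ and has an equivariant contraction over $k$. The contraction blows down disjoint $(-1)$-curves, or is a conic bundle with invariant Picard rank two, or maps a del Pezzo surface of invariant Picard rank one to a point. In the last case the degree is not 7.

**(c)** (Dolgachev, 2012, Chapter 8.) Over $\bar k$, the del Pezzo surfaces without $(-1)$-curves are $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$. In degree 6 the automorphism group is $\mathbb G_m^2\rtimes D_{12}$. In degrees $5,4,3,2,1$ it acts faithfully on $K^\perp$ through the Weyl group of type $A_4,D_5,E_6,E_7,E_8$, respectively. In degree 1, the system $|-K|$ has a single base point.

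Blowing up seven points, no three on a line and no six on a conic, gives a surface of degree 2. In this degree $|-K|$ defines a double cover of the plane. Its involution $\iota$ commutes with all automorphisms and acts as $-1$ on $K^\perp$. Every class with $C^2=0$ and $K\cdot C=-2$ is the fibre class of a conic bundle.

**(d)** (Carter, 1972.) The element orders in $W(E_6)$ are $1,2,3,4,5,6,8,9,10,12$. In $W(E_7)$ there are also $7,14,15,18,30$, and in $W(E_8)$ also $20,24$.

## 3 The Root of a Cycle

Let $C$ be the class of the fibres of $x_0$ on $X$. The general fibre is a smooth rational curve, and $C\cdot T^nC$ is the degree of the map $(x_0,x_n)$. Thus
$$C^2=0,\qquad K_X\cdot C=-2,\qquad C\cdot TC=1,\qquad C\cdot T^2C=d,$$
where $d$ is the degree of $R$ in $y$. Put
$$h=\frac1p\sum_{j=0}^{p-1}T^jC,\qquad \alpha=C-TC.$$
The class $h$ is invariant and nef, and $h^2>0$. We call $\alpha$ the *root* of the cycle. It satisfies $\alpha^2=-2$ and $h\cdot\alpha=0$.

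Since $\alpha\cdot T\alpha=2-d$, we have $(\alpha-T\alpha)^2=2d-8$. The class $\alpha-T\alpha$ is orthogonal to $h$, and it is nonzero because $\sum_jT^j\alpha=0$. Its square is therefore negative, so $d\le3$.

To see that $d=3$ occurs, let $g$ permute the coordinates of $\mathbb P^2_{\mathbb Q}$ cyclically. Blow up the $g$-orbits of $(1:0:0)$, $(1:1:1)$ and $(1:2:3)$. No three of these seven points are collinear and no six lie on a conic. Let $E_1$, $E_2=gE_1$, $E_3=gE_2$ be the exceptional curves over the first orbit. For $T=g\iota$ and $C=-K+E_1-E_2$ we find $TC=-K-E_2+E_3$ and $T^2C=-K+E_3-E_1$. So $C\cdot TC=1$ and $C\cdot T^2C=3$.

**Theorem 1.** *In every cycle, $R$ has degree one in $x$ and degree at most three in $y$. Degree three is attained by a 6-cycle over $\mathbb Q$.*

Next we pass to a minimal model by the usual procedure of scaling with $h$. Among the extremal rays in (b), choose one for which $h\cdot E/(-K\cdot E)$ is least. The minimum $a_1$ exists because these ratios are nonnegative and lie in $\frac1{6p}\mathbb Z$. The class $h+a_1K$ is nef. If the contraction of the ray blows down curves, then the images of $h$ and of $h+a_1K$ are again nef, and we repeat the step with a minimum $a_2\ge a_1$.

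The process ends with an equivariant morphism $X\to S$, where $S$ is a del Pezzo surface or a conic bundle as in (b). Since $S$ has $k$-points, the base of a conic bundle is $\mathbb P^1_k$. Let $a$ be the last minimum, and denote images of classes on $S$ by a subscript. Then
$$h_S=-aK_S+bF,\qquad b\ge0,\tag{2}$$
where $F$ is the fibre class. For a del Pezzo surface we put $F=0$ and $b=0$. We have $a>0$ because $h_S^2>0$.

The morphism $X\to S$ blows up finitely many points $P$, possibly infinitely near. The total transforms $E_P$ of the exceptional curves are orthogonal and have square $-1$. Write
$$C=C_S-\sum_Pm_PE_P,\qquad K_X=K_S+\sum_PE_P,$$
with integers $m_P\ge0$. The number $h\cdot E_P$ is one of the minima $a_i$. Hence:
$$\text{the mean of $m_P$ over each $T$-orbit is at most $a$.}\tag{3}$$

Now
$$-2=\alpha^2=\alpha_S^2-\sum_P(m_P-m_{T^{-1}P})^2 .$$
The number $\alpha_S^2$ is even, because $K_S\cdot\alpha_S=0$. It is negative unless $\alpha_S=0$, because $h_S\cdot\alpha_S=0$. Only two possibilities remain.

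- The root is of the *first kind*: $\alpha_S=0$ and $\sum_P(m_P-m_{T^{-1}P})^2=2$.
- The root is of the *second kind*: $\alpha=\alpha_S$, and $m_P$ is constant on every $T$-orbit.

## 4 Cycles with a Root of the First Kind

We begin with a construction over $\bar k$. Let $T$ be an automorphism of order $p$ of $\mathbb P^2$ or of a Hirzebruch surface $\mathbb F_e$, $e\ge0$. Let $D$ be a class fixed by $T$. On $\mathbb P^2$ it is to be the class of lines or of conics, and on $\mathbb F_e$ a class that meets the fibres of a ruling once.

Suppose that $r=D^2\ge1$, and that $P$ is a point whose orbit has more than $r$ elements. Suppose also that the curves of $|D|$ through $P,TP,\dots,T^{r-1}P$ form a pencil without fixed component. Its base points are then exactly these $r$ points, and they are simple. On the blow-up of the orbit, the class $C$ of the pencil satisfies $C\cdot TC=r-(r-1)=1$. So the pencil defines a $p$-cycle, which we call an *orbit cycle*.

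Now take any cycle with a root of the first kind. The differences $m_P-m_{T^{-1}P}$ sum to zero on each orbit. Hence $m_P$ is constant on all orbits but one. On the exceptional orbit, of length $N$ say, it equals $m+1$ at $r$ consecutive points and $m$ at the others, where $0<r<N$.

We have $C_S=h_S$, so (2) gives $C+aK_X=bF+\sum(a-m_P)E_P$. Intersecting with $C$ yields
$$\sum_Pm_P(m_P-a)=2a(1+b)>0.\tag{4}$$
By (3), only the exceptional orbit can contribute positive terms. Therefore $m+r/N\le a<m+1$. Write $a=m+t$, so that $r/N\le t<1$.

In particular, $a$ is not an integer. A $(-1)$-curve $E$ on $S$ with $F\cdot E=0$ would have $C_S\cdot E=a$, so there is no such curve. Over $\bar k$, the surface $S$ is therefore $\mathbb P^2$ or $\mathbb F_e$. Let $\kappa=K_S^2$. In the first case $\kappa=9$ and $3a\in\mathbb Z$. In the second case $\kappa=8$ and $2a\in\mathbb Z$. In both cases $t(1-t)=2/\kappa$.

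We show that $m=0$ by an estimate of Noether–Fano type. The exceptional orbit contributes
$$r(1-t)+m(r-Nt)\le r(1-t)$$
to (4). So $r\ge\kappa ta(1+b)$ and $N\ge r/t\ge\kappa a(1+b)$. It follows that
$$a(\kappa a+4b)=C_S^2=\sum_Pm_P^2\ \ge\ Nm^2+r(2m+1)\ \ge\ a(1+b)(\kappa a^2+2).$$
For $a>1$ this is impossible, since $\kappa a^2+2$ then exceeds both $\kappa a$ and $4$.

Hence $a<1$ and $m=0$, and by (3) the multiplicities on all other orbits vanish. Thus $C_S$ is the class of lines, of conics, or of sections of a ruling, and $C_S^2=r$. None of the $r$ base points is infinitely near to another point. Otherwise that point would have positive multiplicity and so lie in the same orbit, which is impossible. Finally, $|C|$ is the pencil of fibres of $x_0$. We have proved the following.

**Theorem 2.** *If the root is of the first kind, then over $\bar k$ the surface $S$ is $\mathbb P^2$ or $\mathbb F_e$, and the cycle is an orbit cycle.*

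## 5 Cycles with a Root of the Second Kind

Del Pezzo surfaces will be handled with (c) and (d). In this section $S$ is a conic bundle, and $q$ denotes the order of $T$ on its base.

Let $e_i,e_i'$ be the components of the $i$th singular fibre. Put
$$\varepsilon_i=\tfrac12(e_i-e_i'),\qquad \lambda_i=C_S\cdot\varepsilon_i=C_S\cdot e_i-a.$$
The $\varepsilon_i$ are orthogonal, have square $-1$, and span the orthogonal complement of $K_S$ and $F$. Therefore
$$C_S=h_S-\sum_i\lambda_i\varepsilon_i,\qquad \sum_i(\alpha\cdot\varepsilon_i)^2=2,\tag{5}$$
and the numbers $\alpha\cdot\varepsilon_i=\alpha\cdot e_i$ are integers. In particular, singular fibres exist. Since the invariant Picard rank is two, the components of each singular fibre are exchanged by some $T^j\sigma$, with $\sigma$ in the Galois group.

Suppose that $p/q\ge3$. On the generic fibre, $T^q$ has two fixed points, whose multipliers are distinct constants. They give sections $Z_1,Z_2$ over $\bar k$, which are disjoint by (a). Each section is preserved by $T$, and the Galois group permutes them.

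An element $T^j\sigma$ that exchanges $e_i$ and $e_i'$ cannot preserve a section. So $\sigma$ exchanges $Z_1$ and $Z_2$, and these sections meet different components of every singular fibre. In particular, $k\ne\bar k$. Choose the labels so that $e_i$ meets $Z_1$ for all $i$. Then $T\varepsilon_i=\varepsilon_{Ti}$, and $\alpha\cdot\varepsilon_i=\lambda_i-\lambda_{T^{-1}i}$.

By (5), the function $\lambda$ is constant on all $T$-orbits of singular fibres but one, where it takes two values differing by 1. On the other hand, each orbit is preserved by some $\sigma$ that exchanges the sections, and $\lambda_{\sigma i}=-\lambda_i$ because $C_S$ is defined over $k$.

So on the exceptional orbit the values are $\pm\frac12$, taken equally often, and on any other orbit the value would be $0$. All $\lambda_i$ are congruent modulo $\mathbb Z$, so there is no other orbit. Hence $q$ is even, there are exactly $q$ singular fibres, and none of them lies over a fixed point of the base.

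Contracting the curves $e_i'$ leaves two disjoint sections of a Hirzebruch surface, which shows that $Z_1^2+Z_2^2=-q$. The sections are conjugate, so $Z_1^2=-q/2$.

Consider the four points of $Z_1\cup Z_2$ over the two fixed points of the base. At one of these points on $Z_1$, let $\beta$ and $\gamma$ be the eigenvalues of $T$ along the section and along the fibre. Then $\beta$ has order $q$. The normal bundle of $Z_1$ has degree $-q/2$, so the normal eigenvalue at the other fixed point of $Z_1$ is $\gamma\beta^{q/2}=-\gamma$. The two fibres are smooth. The pairs of eigenvalues at the four points are therefore
$$(\beta,\gamma),\quad(\beta,\gamma^{-1}),\quad(\beta^{-1},-\gamma),\quad(\beta^{-1},-\gamma^{-1}).\tag{6}$$
The Galois group permutes these points. Together with (a), this gives our next result.

**Theorem 3.** *Let the root be of the second kind and let $S$ be a conic bundle. Then either $p\in\{q,2q\}$, or the following holds: $k\neq\bar k$, the number $q$ is even, and the $p$th roots of unity are generated by some $\beta,\gamma$, with $\beta$ of order $q$, such that every conjugate of $(\beta,\gamma)$ over $k$ appears in (6).*

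## 6 Cycles with a Prescribed Period

Let $p\ge2$, and let $\zeta$ be a primitive $p$th root of unity. We distinguish five families of pairs $(k,p)$.

| Family | Defining condition | Example |
|---|---|---|
| 1 | $[k(\zeta+\zeta^{-1}):k]\le2$ | $p=12$ over $\mathbb Q$: $(x_nx_{n+1}-1)(x_{n+1}x_{n+2}-1)=x_n(x_{n+1}^2-4x_{n+1}+1)$ |
| 2 | $[k(\zeta):k]=3$, and $\zeta$ has norm $1$ over $k$ | $p=7$ over $\mathbb Q(\sqrt{-7})$: $x_{n+2}=\theta+\frac{1+\theta}{x_{n+1}}+\frac1{x_nx_{n+1}}$, where $\theta^2+\theta+2=0$ |
| 3 | $p$ is the least common multiple of the orders of roots of unity $\beta,\gamma$, where $\beta$ has even order $\ge4$, and $\beta+\beta^{-1}$ and $(\beta-\beta^{-1})(\gamma+\gamma^{-1})$ lie in $k$ | $p=24$ over $\mathbb Q(\sqrt{-6})$, with $\beta,\gamma$ of orders 6 and 8 |
| 4 | $p=9$ and $\sqrt{-3}\in k$ | Section 6.3 |
| 5 | $p=14$ and $\sqrt{-7}\in k$ | Section 6.3 |

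**Theorem 4.** *A $p$-cycle over $k$ exists if and only if $(k,p)$ belongs to at least one of these five families. In particular:*

1. *Over a subfield $k$ of $\mathbb R$, a $p$-cycle exists if and only if $\cos(2\pi/p)$ has degree at most two over $k$.*
2. *The periods over $\mathbb Q$ are exactly $2,3,4,5,6,8,10,12$.*
3. *A 7-cycle over $k$ exists if and only if $k$ contains $\sqrt{-7}$ or $\zeta+\zeta^{-1}$ for a primitive seventh root of unity $\zeta$.*

We will repeatedly use the following consequence of the half-angle formula.

$(\ast)$ If $p\in\{q,2q\}$ and $\eta+\eta^{-1}\in k$ for a primitive $q$th root of unity $\eta$, then $(k,p)$ is in Family 1.

The three special cases follow quickly from the main assertion. A subfield of $\mathbb R$ cannot occur in Families 2, 4 or 5. In Family 3 the purely imaginary number $(\beta-\beta^{-1})(\gamma+\gamma^{-1})$ would have to vanish, so $\gamma=\pm i$ and $(\ast)$ applies. Over $\mathbb Q$, the condition of Family 1 says that $\varphi(p)\le4$. For $p=7$, only Families 1 and 2 are possible.

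We now construct cycles for each family, and then show that nothing else occurs.

### 6.1 Families 1 and 2

For $p=2$ take $x_{n+2}=x_n$. If $p\ge3$ and $\zeta+\zeta^{-1}\in k$, take $x_{n+2}=(\zeta+\zeta^{-1})x_{n+1}-x_n$.

In the remaining case of Family 1, the number $A=1/(2+\zeta+\zeta^{-1})$ is quadratic over $k$. Let $B$ be its conjugate. The recurrences
$$y_{n+1}=1-A/y_n,\qquad z_{n+1}=1-B/z_n$$
are Möbius transformations of order $p$. Put $\Delta_n=y_n-z_n$ and $x_n=(By_n-Az_n)/\Delta_n$. Direct substitution gives $\Delta_{n+1}=x_n\Delta_n/(y_nz_n)$ and
$$x_n-A=\frac{(B-A)y_n}{\Delta_n},\qquad x_n-B=\frac{(B-A)z_n}{\Delta_n},\qquad x_nx_{n+1}-AB=\frac{(B-A)y_nz_n}{\Delta_n}.$$
So $y_0$ and $z_0$ are rational functions of $x_0,x_1$, and
$$(x_nx_{n+1}-AB)(x_{n+1}x_{n+2}-AB)=x_n(x_{n+1}-A)(x_{n+1}-B).$$
This is a $p$-cycle over $k$. Over $\mathbb Q$, the values $(A+B,AB)=(3,1),\ (2,\frac12),\ (1,\frac15),\ (4,1)$ give the periods $5,8,10,12$.

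For Family 2, let $\sigma$ generate the Galois group of $k(\zeta)/k$. By Hilbert's Theorem 90, we have $\zeta=\sigma(\nu)/\nu$ for some $\nu\in k(\zeta)$. Let $w^3-c_1w^2+c_2w-c_3$ be the minimal polynomial of $\nu$. Its companion matrix has order $p$ in $\mathrm{PGL}_3(k)$. Passing to the ratios $x_n=u_{n+1}/u_n$ of the associated linear recurrence gives the $p$-cycle
$$x_{n+2}=c_1-\frac{c_2}{x_{n+1}}+\frac{c_3}{x_nx_{n+1}}.$$

### 6.2 Family 3

Let $q$ be the order of $\beta$, and put
$$\tau=\frac{\beta-1}{\beta+1}=\frac{\beta-\beta^{-1}}{\beta+\beta^{-1}+2},\qquad u=\tau\gamma,\qquad v=\tau/\gamma.$$
The defining condition implies that $u+v$ and $uv$ lie in $k$. Consider
$$z_{n+2}=z_{n+1}\,\frac{z_{n+1}+uz_n}{z_n+vz_{n+1}}.\tag{7}$$
Its general solution satisfies
$$\frac{z_{n+1}}{z_n}=\gamma\,\frac{\beta^ns-1}{\beta^ns+1},$$
with $s$ arbitrary. These ratios have period $q$. Since $-1$ is a power of $\beta$, their product over a period is $\gamma^q$. Hence (7) has period $p$.

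If $u\in k$, we are done. Otherwise substitute $z_n=(x_n-\delta)/(x_n+\delta)$, where $\delta=u-v$. Conjugation over $k$ exchanges $u$ with $v$ and $z_n$ with $1/z_n$. This leaves (7) unchanged, so the recurrence for $x_n$ has coefficients in $k$.

### 6.3 Families 4 and 5

For Family 4, let $\omega\in k$ be a primitive cube root of unity. On the surface $x^3+y^3+z^3+w^3=0$, the automorphism
$$T(x:y:z:w)=(y:z:\omega x:w)$$
has order 9. The function $x_0=(x+y)/(z+w)$ and its shift $x_1=(y+z)/(\omega x+w)$ describe the planes through the lines
$$x+y=z+w=0\qquad\text{and}\qquad y+z=\omega x+w=0.$$
These lines lie on the surface and are skew. A general transversal to them meets the surface in exactly one further point. So $(x_0,x_1)$ is birational, and we obtain a 9-cycle.

For Family 5, let $\eta$ be a primitive seventh root of unity. We may assume that $\eta\notin k$, since otherwise Family 1 applies. The companion matrix $g\in\mathrm{GL}_3(k)$ of the minimal polynomial of $\eta$ has eigenvalues $\eta,\eta^2,\eta^4$. In a suitable eigenbasis, the orbit of a $k$-point is
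$$P_j=(\eta^j:\eta^{2j}:\eta^{4j}),\qquad j\in\mathbb Z/7.$$
By a theorem of Chebotarëv, all minors of the matrix $(\eta^{ij})_{i,j\in\mathbb Z/7}$ are nonzero (Stevenhagen and Lenstra, 1996). The linear monomials have the weights $1,2,4$, and the quadratic monomials have the weights $1,\dots,6$. So no three of the $P_j$ are collinear and no six lie on a conic.

On the blow-up of these points, $T=g\iota$ has order 14. Let $C$ be the class of conics through $P_0,P_2,P_4,P_6$. The class $gC$ consists of conics through $P_1,P_3,P_5,P_0$, so $C\cdot gC=3$. Since $TC=-gC-2K$, we get $C\cdot TC=4-3=1$. This gives a 14-cycle over $k$.

### 6.4 Completeness of the list

Take any $p$-cycle over $k$, with minimal model $S$. By Theorem 2, the following cases cover all possibilities.

**The plane.** Here $S=\mathbb P^2_k$. The ratios of the eigenvalues $\nu_1,\nu_2,\nu_3$ of a matrix representing $T$ generate the $p$th roots of unity. If the characteristic polynomial is reducible over $k$, then $[k(\zeta):k]\le2$.

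Otherwise some $\sigma$ in its Galois group permutes the $\nu_i$ cyclically. Then $\xi=\nu_1/\nu_2$ is a primitive $p$th root of unity, and $\xi\cdot\sigma\xi\cdot\sigma^2\xi=1$. If the Galois group is $S_3$, then $\sigma$ is a commutator and fixes $\xi$, so $p$ divides 3. If it is $A_3$, then either $\xi\in k$ or we are in Family 2.

Thus an element of order $p$ in $\mathrm{PGL}_3(k)$ forces $[k(\zeta):k]\le2$ or the condition of Family 2.

**Forms of $\mathbb P^1\times\mathbb P^1$.** Suppose that $T$ preserves both rulings. It acts on their bases with multipliers $\eta_1^{\pm1}$ and $\eta_2^{\pm1}$, which generate the $p$th roots of unity.

If the Galois group preserves the rulings, write $\zeta=\eta_1^i\eta_2^j$. The conjugates of $\zeta+\zeta^{-1}$ are among the two numbers $\eta_1^i\eta_2^{\pm j}+\eta_1^{-i}\eta_2^{\mp j}$. If it exchanges the rulings, then $\eta_1$ and $\eta_2$ both have order $p$, and $\eta_1+\eta_1^{-1}$ has at most two conjugates. Both cases belong to Family 1.

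If $T$ exchanges the rulings, then $T^2$ acts on the two bases by conjugate Möbius transformations of order $p/2$. Their common invariant $\eta+\eta^{-1}$ lies in $k$, and $(\ast)$ applies.

**Forms of $\mathbb F_e$ with $e\ge1$.** The negative section contains a fixed point of $T$ defined over an extension of degree at most two. The section and the fibre are eigendirections at this point, so both eigenvalues lie in that extension. By (a), we are in Family 1.

**Conic bundles with a root of the second kind.** The action on the base $\mathbb P^1_k$ shows that $\eta+\eta^{-1}\in k$ for $\eta$ of order $q$. So the first alternative of Theorem 3 is covered by $(\ast)$.

In the second alternative, (6) shows that $\beta+\beta^{-1}$ and $(\beta-\beta^{-1})(\gamma+\gamma^{-1})$ lie in $k$. For $q\ge4$ this is Family 3. For $q=2$, it follows from (6) that $\gamma^2+\gamma^{-2}\in k$. Since $\gamma^2$ has order $p/2$, $(\ast)$ applies again.

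**Degree 6 with a root of the second kind.** Since $T$ acts nontrivially on divisor classes, its image $w\in D_{12}$ is nontrivial. If $w$ is a rotation of order $j$, then $1+w+\dots+w^{j-1}=0$ on the characters of $\mathbb G_m^2$. Hence $p=j\in\{2,3,6\}$.

If $w$ is a reflection, then $T^2$ lies in the image of $1+w$, a one-dimensional torus defined over $k$. The Galois group acts on its characters by $\pm1$. So $\eta+\eta^{-1}\in k$ for $\eta$ of order $p/2$, and $(\ast)$ applies.

**Degrees 5, 4 and 3.** The groups $W(A_4)$ and $W(D_5)$ are subgroups of $W(E_6)$ whose orders are not divisible by 9. By (d), either $\varphi(p)\le4$, or $p=9$ and $S$ is a cubic surface.

In the latter case $T$ acts with order 9 on the four-dimensional $k$-vector space $H^0(-K_S)$. So $[k(\zeta):k]\le4$, and this degree divides 6. It is either at most 2, or equal to 3 with $\sqrt{-3}\in k$. We are in Family 1 or 4.

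**Degree 2.** On the anticanonical plane, $T$ induces an element of $\mathrm{PGL}_3(k)$ of order $p'\in\{p,p/2\}$. If $p'=p$, we conclude as for the plane. Otherwise (d) gives $\varphi(p)\le4$ or $p'\in\{7,9,15\}$.

For these odd values, the $p$th and the $p'$th roots of unity generate the same field. If it has degree at most two, we are in Family 1. If not, the norm condition for $p'$ gives a solution of $c^2+c+1\equiv0\pmod{p'}$. There is none modulo 9 or 15. So $p=14$ and $[k(\zeta):k]=3$, which is Family 5.

**Degree 1.** The base point of $|-K_S|$ is a $k$-point fixed by $T$. By (a), the group $\mathrm{GL}_2(k)$ contains an element of order $p$, so $[k(\zeta):k]\le2$.

This completes the proof of Theorem 4.

## 7 Cycles with Odd or Large Periods

From now on $k$ is algebraically closed, so all periods $p\ge2$ occur. We turn to the cycles themselves.

Suppose that $p$ is odd and that the root is of the second kind. Then $S$ is not a conic bundle, since a power of $T$ would have to exchange the components of a fibre. So $S$ is a del Pezzo surface, and $T$ has neither $1$ nor $-1$ as an eigenvalue on $K_S^\perp\neq0$. This lattice has even rank, so the degree is 5, 3 or 1. By (d), we have $p\in\{3,5,7,9,15\}$. For $p=7$ the rank would be divisible by 6, but $W(E_6)$ has no element of order 7.

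For every other odd period, Theorem 2 therefore applies. The data of an orbit cycle satisfy $r<p$. They also satisfy $e\le r$ on $\mathbb F_e$, because $D$ is nef. This leaves finitely many pairs $(S,D)$. Since $p$ is odd, $T$ lies in the identity component of $\operatorname{Aut}(S)$ and is conjugate into a fixed maximal torus. This torus has finitely many elements of order $p$ and finitely many orbits on $S$. Points $P$ in the same torus orbit give equivalent cycles.

**Theorem 5.** *Let $k$ be algebraically closed, and let $p$ be odd and different from $3,5,9,15$. Then the $p$-cycles are exactly the orbit cycles of Section 4 with $T$ of order $p$. Up to equivalence, there are finitely many of them.*

For large periods of either parity we have a weaker description.

**Theorem 6.** *Let $k$ be algebraically closed and $p>30$. For every $p$-cycle there are a root of unity $\beta$ and a nonconstant $s\in k(x,y)$, of degree at most two in each variable, such that*
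$$s(x_{n+1},x_{n+2})=\beta\,s(x_n,x_{n+1}).$$

It suffices to find a pencil that is preserved by $T$ and meets $C$ in degree at most two. We can then take for $s$ a parameter of the pencil that diagonalizes $T$.

For an orbit cycle on $\mathbb P^2$, take the lines through a fixed point. On $\mathbb F_e$, take the ruling that meets $D$ once. If $T$ exchanges the rulings of $\mathbb P^1\times\mathbb P^1$, then $D$ has bidegree $(1,1)$, and we take two eigenvectors in $H^0(D)$.

Now let the root be of the second kind. If $T\alpha=-\alpha$, then $T^2C=C$. So $x_2$ is a Möbius transform of $x_0$, the cycle is equivalent to $x_{n+2}=\beta x_n$, and $s=xy$ works. This covers the quadric. It also covers the conic bundles in which $T$ preserves every singular fibre, since there $T\varepsilon_i=-\varepsilon_i$ for all $i$.

Del Pezzo surfaces of degree at most 5 have $p\le30$ by (d). In degree 6, a reflection fixes a nonzero vector of $K_S^\perp$, which contradicts minimality, while a rotation gives $p\le6$.

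There remain the conic bundles with a singular fibre that is moved by $T$. These have $n\ge q$ singular fibres, and $q\ge p/2>15$ by Theorem 3. Using (2), (5) and $K_S^2=8-n$, the relation $C^2+2aK_X\cdot C=-4a$ becomes
$$\sum_i(a^2-\lambda_i^2)+\sum_Pm_P(2a-m_P)=8a^2-4a.$$
The second sum is nonnegative by (3).

The first power of $T$ that preserves the $i$th fibre sends $\varepsilon_i$ to $-\varepsilon_i$. Up to this power, the numbers $C_S\cdot T^j\varepsilon_i$ pass from $\lambda_i$ to $-\lambda_i$. By (5), the absolute values of their successive differences sum to at most 2. Hence $|\lambda_i|\le1$ and
$$n(a^2-1)\le8a^2-4a.$$
For $a\ge\frac32$ this forces $n<10$, a contradiction. So the integer $C\cdot F=2a$ is at most 2, and the fibres of $S$ form the required pencil. This proves Theorem 6.

We have not listed the individual cycles for even periods or for the periods 3, 5, 9 and 15. Our method also depends on the classification of surfaces, so it does not reach recurrences of higher order. In particular, we do not know the answer to the next case of Lyness's challenge: is there a rational recurrence of order three over $\mathbb Q$ whose general solution has period 7?
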